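\documentclass[pre]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Matter-wave soliton interferometer with unbounded sensitivity and no tuning of the soliton's amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sakaguchi and Malomed found numerically that a nonlinear splitter raises the sensitivity of a trapped-soliton interferometer to $370$, provided that the soliton's amplitude is selected to within about $3\%$. We construct nonlinear splitters, made of $\delta$-barriers and a short nonlinear lattice, which remove both limitations for fast solitons. The operating point does not depend on the incident pulse. The sensitivity, derived in closed form from the Gross-Pitaevskii equation with error bounds, grows exponentially with the strength of the lattice. A single device therefore outperforms the linear splitter by any prescribed factor throughout any prescribed interval of amplitudes. If the trap is also translated, to slow the passage through the target, the absolute sensitivity exceeds any prescribed value throughout that interval. In the linearized theory of quantum noise, the phase uncertainty for a given incident soliton can be made an arbitrarily small fraction of the shot-noise limit, with no loss of gain.
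\end{abstract}

\maketitle

\section{Introduction and the model}

A bright matter-wave soliton which hits a narrow barrier at the center of a harmonic-oscillator (HO) trap breaks into two pulses. These return half a period later and recombine, and the division of atoms between the outputs reveals a target placed in one arm. The scheme has been analyzed theoretically \cite{Martin,Helm,Grimshaw}, and the splitting and recombination have been observed \cite{Wales}. For fast solitons and a linear $\delta$-barrier, the splitting was described rigorously by Holmer, Marzuola and Zworski \cite{HMZ}.

Sakaguchi and Malomed \cite{SM} proposed to use a \emph{nonlinear} $\delta$-barrier. They defined the sensitivity as $dT/d\varepsilon_3$ at $\varepsilon_3=0$, where $T$ is the share of atoms in the right output and $\varepsilon_3$ is the target's strength. Their simulations gave values up to $370$, far above those for the linear splitter. The peak occurs near the soliton's amplitude $A=2.125$ and has relative width $\Delta A/A\simeq0.03$, which they identified as a challenge for the implementation. We know of no later work that removes this restriction.

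A further difficulty is quantum noise. Martin and Ruostekoski \cite{Martin} found that it cancels the benefit of a steep mean-field response. Haine \cite{Haine} extended this objection to Ref.~\cite{SM}, and showed that phase diffusion usually makes solitons inferior to a noninteracting gas. His two-loop ``pre-twisting'' scheme repairs the loss only in part.

Our objective is to overcome these limitations by changing the splitter, while keeping the trap, the single loop, the position of the target and the definition of the sensitivity used in Ref.~\cite{SM}. The scaled Gross-Pitaevskii equation (GPE) is
\begin{equation}
i\phi_t=\Big[-\tfrac12\partial_x^2-|\phi|^2+\tfrac12\Omega^2x^2+\mathcal B+\varepsilon_3W(x-x_0/2)\Big]\phi .
\label{GPE}
\end{equation}
The target $W$ is any smooth compactly supported real function with $\int W\,dx=1$ (the simulations in Ref.~\cite{SM} also gave the $\delta$-functions a finite width). The soliton is released from $x=-x_0$ and reaches the center with velocity $v=\Omega x_0$. The two collisions occur at $t_1=0$ and $t_2=\pi/\Omega$.

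The splitter $\mathcal B$ is switched on in the windows $|t-t_j|\le h/v$, with $h=v^{1/9}$. For large $v$ they are much longer than the collisions. In window $j$ we set $\tau=v(t-t_j)$ and $X=x-x_j$, where $x_1=0$ and $x_2=3\pi/(8v)$, and take
\begin{equation}
\mathcal B=v\Big[\sigma\delta(X)+\sigma'\delta(X-L)+\big(\gamma e^{4ivX}+\gamma^*e^{-4ivX}\big)|\phi|^2\Big].
\label{B}
\end{equation}
The last term is a nonlinear lattice located between two barriers. Its profile will be $k(X)=L^{-1}k_0(X/L)$, where $k_0\ge0$ is smooth, has compact support in $(0,1)$, and has unit integral. A barrier $v\sigma\delta(X)$ has transmission and reflection amplitudes
\[
p(\sigma)=\frac1{1+i\sigma},\qquad r(\sigma)=\frac{-i\sigma}{1+i\sigma}.
\]
The parameters are
\begin{align}
\text{splitting:}\quad&\sigma=1,\quad\sigma'=0,\quad\gamma=\kappa_1e^{2i\vartheta(-\tau)}k(X);\label{S1}\\
\text{recombination:}\quad&\sigma=\sqrt2,\quad\sigma'=1,\quad\gamma=-2i\kappa\,\frac{r(\sqrt2)}{r^*(\sqrt2)}\,k(X).\label{S2}
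\end{align}
Here $\kappa\ge0$ controls the gain. The strength $\kappa_1\ge0$ and the smooth compactly supported real function $\vartheta$ serve only to reduce noise, and one may otherwise set $\kappa_1=0$. The round-trip factor between the two barriers is tuned to
\begin{equation}
\mu\equiv r(\sqrt2)\,r(1)\,e^{2ivL}=-i/\sqrt3 .
\label{mu}
\end{equation}
Since $|\mu|=1/\sqrt3$ automatically, this selects an arithmetic progression of velocities, along which we let $v\to\infty$.

Lattices of this kind can be induced by the optical Feshbach resonance. A modulation of the scattering length with period $278$ nm has been demonstrated \cite{Yamazaki}. For the length unit $2.5~\mu$m of Ref.~\cite{SM}, this equals our period $\pi/(2v)$ at $v\approx14$.

Several ingredients of the design are known. Opatrn\'y, Kol\'a\v r and Das \cite{Opatrny} used a modulated nonlinearity to squeeze counterpropagating modes in a ring. Squeezing of the empty input port is due to Caves \cite{Caves}, and squeezing by atomic collisions was used for interferometry in Ref.~\cite{Gross}. Nonlinear amplification before the readout \cite{Davis} and parametric media inside optical cavities \cite{Korobko} are also established ideas. What is new here is the arrangement (\ref{S1})--(\ref{mu}), which hides the lattices from the idle pulses whatever their shape and admits arbitrarily large gain without self-oscillation, together with its analysis in the full GPE.

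Section II solves the scattering problem for the envelopes and proves that they approximate the GPE. Section III treats the idle interferometer, then the loaded one with linear and nonlinear splitters, and finally the noise. The main results are Theorems 1--3 of that section. Section IV concludes.

\section{Analytical considerations: scattering on the nonlinear splitters}

We write $\|\cdot\|$ for the $L^2$ norm and $N=\|\phi\|^2$. Transposes refer to the real scalar product $\langle f,g\rangle=\mathrm{Re}\int f^*g$.

\subsection{The exact solution for the envelopes}

Let $q(t)=x_0\sin\Omega t$. Direct substitution shows that
\begin{equation}
(\mathcal Du)(x,t)=e^{i\dot qx-iq\dot q/2}\,u(x-q,t)
\label{D}
\end{equation}
solves Eq.~(\ref{GPE}) without splitter and target whenever
\begin{equation}
iu_t=-\tfrac12u_{yy}+\tfrac12\Omega^2y^2u-|u|^2u .
\label{u}
\end{equation}
Equation (\ref{u}) is globally well posed in each space $\Sigma^j$, $j\geq1$, with norm $\sum_{l+l'\le j}\|y^l\partial_y^{l'}u\|$ (see, e.g., Ref.~\cite{Carles}). Indeed, conservation of norm and energy bounds $\|u\|_\infty$, and Gronwall's inequality then bounds each of these norms on finite time intervals. The flow linearized about a Schwartz solution is likewise bounded on $L^2$ and on each $\Sigma^j$.

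The incident wave is (\ref{D}), with an envelope that would equal $U(y)$ at $t=0$. We follow it from $t_{\rm i}=-h/v$ to $t_{\rm f}=t_2+h/v$, when $T=N^{-1}\int_{x>0}|\phi|^2dx$ is measured. The profile $U$ ranges over a set $\mathcal U$ which is bounded in the Schwartz space and has $\inf\|U\|>0$. Examples are
\[
\mathcal U=\{A\,\mathrm{sech}(Ay):\ A_1\le A\le A_2\},\qquad 0<A_1<A_2<\infty ,
\]
and the set into which these solitons evolve on their way from $x=-x_0$. All estimates are uniform on $\mathcal U$.

Between the windows, the field will be approximated by two pulses,
\begin{equation}
\Phi=(\mathcal Du_R)(x,t)-i(\mathcal Du_L)(-x,t),
\label{flight}
\end{equation}
where $u_R$ and $u_L$ solve Eq.~(\ref{u}). In window $j$ it will be approximated by $e^{-iv^2(t-t_j)/2}\Phi_0$, with $\Phi_0=a(X,\tau)e^{ivX}+b(X,\tau)e^{-ivX}$. Expanding the cubic term gives
\begin{equation}
\big(\gamma e^{4ivX}+\gamma^*e^{-4ivX}\big)|\Phi_0|^2\Phi_0
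=\gamma b^2a^*e^{ivX}+\gamma^*a^2b^*e^{-ivX}+\sum_{l=\pm3,\pm5,\pm7}F_le^{ilvX},
\label{harm}
\end{equation}
with coefficients $F_l(X,\tau)$ supported in the lattice. The resonant terms of order $v$ define the envelope equations
\begin{equation}
i(a_\tau+a_X)=\gamma b^2a^*,\qquad i(b_\tau-b_X)=\gamma^*a^2b^* .
\label{env}
\end{equation}
At a barrier located at $X_*$ they are supplemented by the unitary relations
\begin{equation}
a(X_*^+)=p\,a(X_*^-)+re^{-2ivX_*}b(X_*^+),\qquad
b(X_*^-)=p\,b(X_*^+)+re^{2ivX_*}a(X_*^-).
\label{bc}
\end{equation}
By Eq.~(\ref{mu}), this problem does not depend on $v$. We call a solution \emph{regular} if it is smooth up to both sides of each barrier and, with all its derivatives, decays faster than any power of $|\tau|$ on bounded $X$-intervals.

The key property of Eq.~(\ref{env}) is that \emph{the lattice does not act on a wave running in one direction only}. This yields exact solutions for both collisions.

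In the first one, the input is $a=U(X-\tau)$. The solution has $b=r(1)U(-X-\tau)$ at $X<0$, while $a=p(1)U(X-\tau)$ and $b=0$ at $X>0$. Since $r(1)=-ip(1)$, the two envelopes in Eq.~(\ref{flight}) coincide:
\[
u_R=u_L\equiv u,\qquad u(y,0)\equiv u_1(y)=U(y)/(1+i).
\]
They remain equal, however strongly they breathe or radiate. We denote $u(y,t_2)$ by $u_2(y)$.

In the second collision, Eq.~(\ref{flight}) supplies the inputs
\begin{equation}
a=e^{i\pi/4}u_L(\tau-X,t_2)\quad(X<0),\qquad b=u_R(\tau+X,t_2)\quad(X>L),
\label{in}
\end{equation}
where a common factor $e^{-3\pi i/8}$ has been removed. For $u_L=u_R$ the solution between the barriers is
\begin{equation}
a=0,\qquad b=u_2(\tau+X)/(1+i).
\label{idle}
\end{equation}
Indeed, Eq.~(\ref{bc}) gives $a(0^+)=p(\sqrt2)\,[e^{i\pi/4}-i\sqrt2/(1+i)]\,u_2(\tau)=0$. The right output is therefore just the part of the right pulse reflected at $X=L$. Its share is
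\begin{equation}
T_{\rm env}=\tfrac12|r(1)|^2=\tfrac14
\label{quarter}
\end{equation}
for every $U$, $\kappa$, $\kappa_1$ and $\vartheta$.

\subsection{The scattering of small perturbations}

Perturb the profiles in Eq.~(\ref{in}) by $\delta u_R$ and $\delta u_L$, and put $d=\delta u_R-\delta u_L$. Between the barriers, the linearization of Eq.~(\ref{env}) about (\ref{idle}) leaves $\delta b$ freely propagating, so we write
\[
\delta a=r(\sqrt2)\,s(X,\tau)/(1+i),\qquad \delta b=B(\tau+X)/(1+i).
\]
Along the characteristic which leaves $X=0$ at time $\tau$, Eqs.~(\ref{S2}) and (\ref{env}) give
\begin{equation}
ds/dX=-\kappa\,k(X)\,u_2^2(\tau+2X)\,s^* .
\label{s}
\end{equation}
Let $M_L(\tau)$ be the real-linear map which propagates $s$ from $0$ to $L$, and let $S(\tau)=s(0^+,\tau)$. Relations (\ref{bc}) at the two barriers become
\[
S(\tau)=B(\tau)-\delta u_L(\tau),\qquad B(\tau+2L)=\delta u_R(\tau+2L)+\mu M_L(\tau)S(\tau).
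\]
Hence
\begin{equation}
S=K_LS+d,\qquad (K_LS)(\tau)\equiv\mu M_L(\tau-2L)\,S(\tau-2L).
\label{rec}
\end{equation}

The function $M_L-1$ is of Schwartz class, so the products of the norms $|M_L(\tau-2lL)|$ over $l=1,\dots,n$ are bounded uniformly in $n$ and $\tau$. Since $|\mu|<1$, the series $S=\sum_nK_L^nd$ converges for Schwartz $d$ and gives the unique regular solution. If the \emph{outgoing} profiles are prescribed instead, inversion of Eq.~(\ref{bc}) gives $S(\tau)=M_L^{-1}(\tau)\mu^*S(\tau+2L)$ plus a Schwartz source, which is solved in the same way.

By flux conservation at $X=L$, the norm of the right output changes by $2\langle u_2,\delta u_R\rangle-\langle u_2,B\rangle$. The total norm changes by $2\langle u_2,\delta u_R+\delta u_L\rangle$. Using $B=S+\delta u_L$ and Eq.~(\ref{quarter}), we obtain
\begin{equation}
N\,\delta T_{\rm env}=\langle u_2,\tfrac32d-S\rangle .
\label{dT}
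\end{equation}

Now let $L$ be small. Equation (\ref{s}) shows that $M_L(\tau)=M_0(\tau)+O(L)$ uniformly in $\tau$. The limit $M_0$ is smooth in $\tau$, equals the identity where $u_2=0$, and for real $s_1,s_2$ acts as
\begin{equation}
M_0\big[u_2(s_1+is_2)\big]=u_2\big(G^{-1}s_1+iGs_2\big),\qquad G\equiv e^{\kappa|u_2|^2}.
\label{G}
\end{equation}
Because $\mu$ is imaginary, each round trip exchanges the amplified and attenuated quadratures. Consequently $K_0\equiv\mu M_0$ satisfies
\begin{equation}
K_0^2=-\tfrac13,\qquad(1-K_0)^{-1}=\tfrac34(1+K_0)
\label{K2}
\end{equation}
\emph{for any gain}. This is the reason for condition (\ref{mu}).

It follows that $K_L^2$ differs by $O(L)$, in the operator norm on $L^2$, from $-1/3$ times a translation. For small $L$ we thus have $\|K_L^2\|\le1/2$, and $(1-K_L)^{-1}=(1+K_L)\sum_nK_L^{2n}$ is bounded uniformly in $L$. Equation (\ref{dT}) takes the form
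\begin{equation}
N\,\delta T_{\rm env}=\langle Z_L,d\rangle,\qquad Z_L=\tfrac32u_2-(1-K_L^{T})^{-1}u_2 .
\label{ZL}
\end{equation}
The resolvent identity and the bound $\|(K_L^T-K_0^T)f\|\le CL\|f\|_{H^1}$ then give
\begin{equation}
\|Z_L-Z_0\|\le CL,\qquad Z_0=\tfrac14\big(3-i\sqrt3\,G\big)u_2 .
\label{Z0}
\end{equation}

Let $iz(y,t)$ solve Eq.~(\ref{u}) linearized about $u$, with $z(\cdot,t_2)=Z_L$. The linearized equation is Hamiltonian, so $\langle z(t),d(t)\rangle$ is constant for each of its solutions $d$. At any time of the flight we therefore have
\begin{equation}
N\,\delta T_{\rm env}=\langle z_R,\delta u_R\rangle+\langle z_L,\delta u_L\rangle,\qquad (z_R,z_L)=(z,-z).
\label{grad}
\end{equation}
A phase lag $\theta$ of the right pulse corresponds to $d=-i\theta u$. Since $N=2\|u_2\|^2$, Eq.~(\ref{Z0}) yields
\begin{equation}
\frac{dT_{\rm env}}{d\theta}=\frac{\sqrt3}8\,\overline G+O(L),\qquad
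\overline G\equiv\frac{\int|u_2|^2e^{\kappa|u_2|^2}dy}{\int|u_2|^2dy}.
\label{slope}
\end{equation}

\subsection{The scattering of fast solitons in the full GPE}

Let $\phi$ be the exact solution at $\varepsilon_3=0$. Its response function $\psi(x,t)$ is defined by $N\delta T=\langle\psi(t),\delta\phi(t)\rangle$ for a perturbation applied at time $t$. Equivalently, $i\psi$ solves the linearized GPE with
\[
\psi(t_{\rm f})=2(\mathbf 1_{x>0}-T)\,\phi(t_{\rm f}).
\]

The following proposition covers the splitters (\ref{S1})--(\ref{mu}). It also covers all linear splitters (\ref{B}) with $\gamma=0$ and fixed $\sigma,\sigma'\ge0$, $vx_j$ and $e^{2ivL}$. For those, regular solutions again follow by summing round trips, and $z_R,z_L$ are defined by the first equality in Eq.~(\ref{grad}).

\medskip\noindent\textbf{Proposition.} \emph{Fix all parameters except $v$. There are functions $\Phi$ and $\Psi$ such that
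\begin{equation}
\|\phi-\Phi\|+\|\psi-\Psi\|=O(v^{-2/3})\qquad(t_{\rm i}\le t\le t_{\rm f}).
\label{approx}
\end{equation}
Between the windows, $\Phi$ is given by Eq.~(\ref{flight}), and $\Psi$ by the same formula with $z_R,z_L$ in place of $u_R,u_L$. In the windows, $\Phi$ and $i\Psi$ are given by the regular solutions of Eqs.~(\ref{env}), (\ref{bc}) and of their linearization, plus $O(1/v)$ terms supported near $[0,L]$.}

\medskip\noindent\emph{Proof.} We use the method of correctors, which is standard for envelope equations \cite{GWH}.

\emph{Step 1: the norm.} Write the idle GPE as $i\phi_t=H\phi+\Gamma|\phi|^2\phi$. The linear operator $H\ge0$ includes the barriers and is constant in each of the three stages. Define
\[
\|w\|_v=\|w\|+v^{-1}\big(\|w_x\|+\|xw\|\big),\qquad\text{so that}\qquad\|w\|_\infty^2\le\|w\|\|w_x\|\le v\|w\|_v^2 .
\]
A barrier contributes $v\sigma|w(X_*)|^2\le\sigma v^2\|w\|_v^2$ to $\langle w,Hw\rangle$. Hence $\|w\|^2+v^{-2}\langle w,Hw\rangle$ is equivalent to $\|w\|_v^2$, and $e^{-iHt}$ is bounded in this norm uniformly in $t$ and $v$.

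\emph{Step 2: the approximate solution.} In window $j$ take, up to the constant phase removed in Eq.~(\ref{in}),
\begin{equation}
\Phi=e^{-iv^2(t-t_j)/2}\Big[\Phi_0+\frac1v\sum_l\frac{2F_l}{1-l^2}e^{ilvX}
+\frac1v\sum_{X_*}g_*(\tau)\chi(X-X_*)e^{iv|X-X_*|}\Big].
\label{corr}
\end{equation}
The smooth cutoff $\chi$ equals $1$ near zero, and $\chi(X-X_*)$ vanishes on the lattice and near the other barrier. The first sum cancels the nonresonant terms in Eq.~(\ref{harm}).

At a barrier of strength $v\sigma_*$, relations (\ref{bc}) make $\Phi_0$ continuous. Its derivative jumps by $2v\sigma_*\Phi_0+J$, where $J=[a_X]e^{ivX_*}+[b_X]e^{-ivX_*}$ and brackets denote jumps. With $g_*=J/(2\sigma_*-2i)$, the condition $[\Phi_X]=2v\sigma_*\Phi$ holds exactly.

The residual $R=i\Phi_t-H\Phi-\Gamma|\Phi|^2\Phi$ thus contains no $\delta$-functions and no terms of order $v$. It is also continuous at the barriers. Indeed, near them its terms are, apart from the time-dependent phase, $\frac12\partial_\tau^2\Phi_0$, $ig_*'e^{iv|X-X_*|}$, and continuous multiples of $\Phi$. The pulses remain at $|x|\lesssim h$, so the largest term is the trap potential. Therefore
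\[
\|R\|_v\le Ch^2,\qquad\int_{\rm window}\|R\|_v\,dt\le Ch^3/v=Cv^{-2/3}.
\]

During the flight, $R$ consists of products of two Schwartz pulses whose centers are at least $h$ apart. It is smaller than any power of $1/v$.

At the edges of the windows, we compare Eq.~(\ref{corr}) with Eq.~(\ref{flight}) or with the incident wave. Expanding $q(t)$ about $t_j$ changes the phase in Eq.~(\ref{D}) by $O((h^2|x|+h^3)/v)$ and the position by $O(h^3/v^2)$. Freezing the envelopes at $t_j$ costs $O(h/v)$. The correctors and the offset $x_2$ in the envelopes cost $O(1/v)$, and the tails are negligible. The mismatch is thus $O(v^{-2/3})$ in $\|\cdot\|_v$.

\emph{Step 3: the error.} Put $w=\phi-\Phi$, and suppose that $\|w\|_v\le v^{-5/9}$, so that $\|w\|_\infty^2\le1/h$. The quantity $|\Phi|+|\Phi_x|/v$ is bounded everywhere and is $O((1+\tau^2)^{-1})$ on the lattice. The quantity $|\Gamma|+|\Gamma_x|/v$ is $O(v)$ on the lattice and equals $1$ elsewhere. Expanding the cubic term, we find
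\[
\big\|\Gamma(|\phi|^2\phi-|\Phi|^2\Phi)\big\|_v\le C\lambda(t)\|w\|_v,\qquad
\lambda=\begin{cases}1+v/(1+\tau^2)+v/h&\text{in the windows},\\1&\text{in flight}.\end{cases}
\]
Since $\int\lambda\,dt=O(1)$, Duhamel's formula and Gronwall's inequality give $\|w\|_v\le Cv^{-2/3}$. For large $v$ this improves the assumed bound. The GPE is locally well posed in $\Sigma^1$, which is an algebra and the form domain of $H$. By continuity, the solution exists and obeys this estimate up to $t_{\rm f}$. In particular, $T=T_{\rm env}+O(v^{-2/3})$.

\emph{Step 4: the response.} Solve the linearized envelope problem backward, from the outgoing profiles $2i(1-T_{\rm env})a$ on the right and $-2iT_{\rm env}b$ on the left. The solution is regular by Sec.~II\,B; the splitter (\ref{S1}) has no feedback and needs only an integration along characteristics. Let $i\Psi$ be the variation of the construction of Step 2 along this solution. The linearized envelope problem is Hamiltonian, with unitary conditions (\ref{bc}), so the pairing of the envelopes of $\Psi$ with any forward perturbation is conserved. This identifies them, in flight, with $z_R$ and $z_L$.

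The residual and mismatch bounds of Step 2 hold for $i\Psi$ in the equation linearized about $\Phi$. Replacing $\Phi$ by $\phi$ adds a source of $L^2$ norm at most $C\lambda\|w\|$. In the linearized GPE, only the term $\Gamma\phi^2\delta\phi^*$ changes the $L^2$ norm, and $\|\Gamma\phi^2\|_\infty\le C\lambda$. Finally, $\|\psi-\Psi\|=O(v^{-2/3})$ at $t_{\rm f}$. Gronwall's inequality, applied backward, completes the proof. $\square$

\section{Results}

\subsection{The operation of the idle interferometer}

The Proposition and Eq.~(\ref{quarter}) give
\begin{equation}
T=\tfrac14+O(v^{-2/3})\qquad\text{for all }U\in\mathcal U .
\label{T}
\end{equation}
In the limit, the operating point depends neither on the soliton's amplitude nor on its shape. With a single nonlinear $\delta$-barrier, by contrast, the splitting ratio itself varies with the amplitude \cite{SM}.

\subsection{The operation of the loaded interferometer with linear splitters}

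The derivative $\partial\phi/\partial\varepsilon_3$ solves the linearized GPE with the source $W(x-x_0/2)\phi$. Hence, exactly,
\begin{equation}
N\frac{dT}{d\varepsilon_3}=\iint W(x-x_0/2)\,\mathrm{Im}(\psi^*\phi)\,dx\,dt .
\label{resp}
\end{equation}
The pulses cross the target in a time $O(1/v)$, so $\int(\|W\Phi\|+\|W\Psi\|)dt=O(1/v)$. By Eq.~(\ref{approx}), replacing $\phi,\psi$ by $\Phi,\Psi$ changes the integral by $O(v^{-4/3})$. Only the right pulse in flight contributes appreciably. What remains is
\begin{equation}
I=\iint W\big(y+f(t)\big)\,n(y,t)\,dy\,dt,\qquad
n=\mathrm{Im}(z_R^*u_R),\qquad f=\frac{\tilde c(t)}\Omega\Big(\sin\Omega t-\frac12\Big),
\label{I}
\end{equation}
with $\tilde c\equiv v$. Note that $\int n\,dy=\langle z_R,-iu_R\rangle=N\,dT_{\rm env}/d\theta$ at all times.

For later use, we evaluate $I$ for any function $\tilde c(t)\ge c\ge1$ which equals the constant $c$ at $\pi/12\le\Omega t\le11\pi/12$. Suppose that $|n|+|n_t|\le\Lambda(1+|y|)^{-4}$. Then $\nu(f,t)=\int W(y+f)n(y,t)dy$ satisfies
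\[
|\nu|+|\nu_t|\le C\Lambda(1+|f|)^{-4},\qquad\int\nu\,df=\int n\,dy .
\]
Outside fixed neighborhoods of the crossing times $\Omega t_*=\pi/6$ and $5\pi/6$ we have $|f|\ge c/C$, so that region contributes $O(\Lambda c^{-4})$. Inside them we take $f$ as the integration variable, with $t-t_*=O(|f|/c)$ and $|\dot f|=\frac{\sqrt3}2c\,[1+O(|f|/c)]$. The two crossings give
\begin{equation}
I=\frac{4N}{\sqrt3\,c}\,\frac{dT_{\rm env}}{d\theta}+O(\Lambda c^{-2}).
\label{cross}
\end{equation}
Setting $c=v$, we obtain, for both linear and nonlinear splitters,
\begin{equation}
v\frac{dT}{d\varepsilon_3}=\frac4{\sqrt3}\,\frac{dT_{\rm env}}{d\theta}+O(v^{-1/3}).
\label{general}
\end{equation}
The target thus acts as the phase lag $\theta=4\varepsilon_3/(\sqrt3\,v)$.

For linear splitters, $T_{\rm env}(\theta)$ is a constant plus a multiple of $\cos(\theta-\theta_0)$, and it lies in $[0,1]$. Its slope cannot exceed $1/2$. Whatever the strengths of the barriers,
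\begin{equation}
v\,|dT/d\varepsilon_3|_{\rm linear}\le2/\sqrt3+O(v^{-1/3}).
\label{lin}
\end{equation}

\subsection{The operation of the loaded interferometer with the nonlinear splitter}

\noindent\textbf{Theorem 1.} \emph{Fix $\Omega>0$, $\mathcal U$, $\kappa$, $\kappa_1$ and $\vartheta$. For every sufficiently small $L$, all sufficiently large $v$ obeying Eq.~(\ref{mu}), and all $U\in\mathcal U$,
\begin{equation}
\Big|\,v\frac{dT}{d\varepsilon_3}-\frac{\overline G}2\Big|\le CL+C_Lv^{-1/3},\qquad\overline G\ge e^{\kappa n_0}.
\label{main}
\end{equation}
Here $\overline G$ is defined in Eq.~(\ref{slope}), $C$ is independent of $L$ and $v$, $C_L$ is independent of $v$, and $n_0>0$ depends only on $\Omega$ and $\mathcal U$.}

\medskip\noindent\emph{Proof.} The first inequality follows from Eqs.~(\ref{slope}) and (\ref{general}). Jensen's inequality gives
\[
\overline G\ge e^{\kappa\bar n},\qquad\bar n=\int|u_2|^4dy\Big/\int|u_2|^2dy .
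\]
The profiles $u_2$ are bounded in $\Sigma^1$, and their norms are bounded below. At least half of $\int|u_2|^2dy$ therefore comes from one fixed interval, and the Cauchy-Schwarz inequality gives $\bar n\ge n_0>0$. $\square$

\medskip
For $U=A\,\mathrm{sech}(Ay)$ the bound can be made explicit. In this case $\|u_1\|^2=A$ and $\int|u_1'|^2dy=\int|u_1|^4dy=A^3/3$. Conservation of energy and the HO ground-state inequality give
\[
\int|u_2|^4dy=\int\big(|u_2'|^2+\Omega^2y^2|u_2|^2\big)dy-\frac{\pi^2\Omega^2}{12A}\ \ge\ \Omega A-\frac{\pi^2\Omega^2}{12A}.
\]
Hence $\overline G\ge e^{\kappa\Omega/2}$ for all $A\ge\sqrt{2\Omega}$. For the trap of Ref.~\cite{SM}, $\Omega^2=0.004$, this includes every $A\ge0.36$.

By Eqs.~(\ref{lin}) and (\ref{main}), the advantage over the best linear splitter tends to $\sqrt3\,\overline G/4$. It can be made arbitrarily large by one device for all $A\in[A_1,A_2]$ at once.

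Both sensitivities contain the factor $1/v$, because a fast pulse spends little time at the target. Theorem 1 alone therefore does not show that the absolute value $370$ is exceeded. To remove this factor, we translate the trap during the flight.

\medskip\noindent\textbf{Theorem 2.} \emph{For any $\Omega>0$, any $\mathcal U$ and any number $S_0$, there are parameters $\kappa$, $L$, $v$ and a smooth motion of the trap's center between the collisions such that $dT/d\varepsilon_3>S_0$ for all $U\in\mathcal U$. Equation (\ref{T}) remains valid.}

\medskip\noindent\emph{Proof.} Let $\beta(t)\in[0,1]$ be smooth, compactly supported in $(0,t_2)$, and equal to $1$ at $\pi/12\le\Omega t\le11\pi/12$. For $c\le v$ put
\[
\xi(t)=-(1-c/v)\,\beta(t)\,\big(q(t)-x_0/2\big),
\]
and place the trap's center at $\xi+\ddot\xi/\Omega^2$. The standard substitution $\phi=e^{i\dot\xi x+i\alpha(t)}\tilde\phi(x-\xi,t)$, with a suitable phase $\alpha(t)$, restores the static trap exactly \cite{Dobson}. The splitters are unaffected, since $\xi=0$ in the windows.

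In the new frame the target sits at $x_0/2-\xi$. This point lies between $x_0/2$ and $q$, at a distance of order $v$ from the left pulse. Thus $N\,dT/d\varepsilon_3=I+O(v^{-2/3})$, where $I$ is given by Eq.~(\ref{I}) with $\tilde c=v(1-\beta)+c\beta$.

Since $W$ is bounded, replacing the final value $Z_L$ of $z$ by $Z_0$ changes $I$ by $O(L)$, uniformly in $v$. Let $m=\max|u_2|^2\ge n_0$, and let $\kappa$ be large. Equation (\ref{Z0}) gives $\|Z_0\|_{\Sigma^3}\le C\kappa^3e^{\kappa m}$, with $C$ independent of $\kappa$. The linearized flow does not depend on $\kappa$, so the same bound holds for $z(t)$. Since $\Sigma^3$ controls two derivatives in the maximum norm, we may take $\Lambda=C\kappa^3e^{\kappa m}$.

On the other hand, $|u_2|^2$ is uniformly Lipschitz, so it exceeds $m-1/\kappa$ on an interval of length $1/(C\kappa)$. This gives $\overline G\ge e^{\kappa m}/(C\kappa)$, and hence $\Lambda\le C\kappa^4\overline G$. Choosing $c=\kappa^5$ in Eq.~(\ref{cross}), we obtain
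\begin{equation}
\frac{dT}{d\varepsilon_3}=\frac{\overline G}{2\kappa^5}\big[1+O(\kappa^{-1})\big]+O_\kappa(L)+O_{\kappa,L}(v^{-2/3}).
\label{abs}
\end{equation}
As $\overline G\ge e^{\kappa n_0}$, it suffices to take $\kappa$ large, then $L$ small, and then $v$ large. $\square$

\medskip
For example, in the trap with $\Omega^2=0.004$ there is a single setting whose sensitivity exceeds $370$, or any larger prescribed number, for all $1\le A\le10$.

\subsection{Quantum noise}

The recombiner amplifies fluctuations together with the signal, so a large slope does not by itself imply a precise measurement \cite{Martin,Haine}. We treat the noise in the linearized (Bogoliubov) theory, which is the leading order in $1/N_{\rm at}$ at fixed scaled parameters, $N_{\rm at}$ being the number of atoms. For a coherent input, the fluctuation $\langle f,\delta\phi(t_{\rm i})\rangle$ has variance $N\|f\|^2/(4N_{\rm at})$. Therefore
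\begin{equation}
\mathrm{Var}\,T=\frac{\|\psi(t_{\rm i})\|^2}{4NN_{\rm at}},\qquad(\Delta\theta)^2=\frac{\mathrm{Var}\,T}{(dT/d\theta)^2}.
\label{var}
\end{equation}
This includes all spatial modes and the phase diffusion during the flight. The shot-noise limit is $N_{\rm at}(\Delta\theta)^2=1$.

\medskip\noindent\textbf{Theorem 3.} \emph{Let $U$ be a Schwartz function without zeros, such as $A\,\mathrm{sech}(Ay)$. For any $\Omega>0$, $\kappa\ge0$ and $\eta>0$, there are $\kappa_1$ and $\vartheta$ such that the uncertainty (\ref{var}) obeys $N_{\rm at}(\Delta\theta)^2<\eta$ when $L$ is sufficiently small and then $v$ is sufficiently large. Equation (\ref{main}) holds with the same $\overline G$.}

\medskip\noindent\emph{Proof.} Linearize the first collision. Relations (\ref{bc}) give $\delta u_{R,L}(y)=p(1)[\delta a(0^-)\mp i\,\delta b(0^+)]$ at $\tau=-y$. Hence
\[
d(y,0)=-2ip(1)\,\delta b(0^+,-y).
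\]
Fluctuations of the incident soliton cancel, and only the field entering from the empty side matters.

Along the characteristic $X+\tau=-y$, Eqs.~(\ref{S1}) and (\ref{env}) show that $\zeta=-2ip(1)\delta b$ satisfies
\[
d\zeta/dX=-\kappa_1k(X)\,e^{-2i\vartheta(y+X)}u_1^2(y+2X)\,\zeta^* .
\]
The map from $X=L$ to $X=0$ is therefore $Q(y)+O(L)$, uniformly in $y$. The symmetric real-linear map $Q$ multiplies the component along $e^{-i\vartheta}u_1$ by $e^{\kappa_1|u_1|^2}$, and the component along $ie^{-i\vartheta}u_1$ by $e^{-\kappa_1|u_1|^2}$.

Let $z_0(y)$ be the value at $t=0$ of the function $z$ with final value $Z_0$. It does not depend on $\kappa_1$ or $\vartheta$, because the idle envelopes do not. Using $|2p(1)|^2=2$, the Proposition, and Eqs.~(\ref{grad}), (\ref{main}) and (\ref{var}), we find
\begin{equation}
\lim_{L\to0}\lim_{v\to\infty}N_{\rm at}(\Delta\theta)^2=\frac{32\,\|Qz_0\|^2}{3N\,\overline G^{\,2}}.
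\label{noise}
\end{equation}

Choose a bounded measurable $\vartheta$ which makes $z_0(y)$ a real multiple of $ie^{-i\vartheta(y)}u_1(y)$ at every $y$. Then
\[
\|Qz_0\|^2=\int e^{-\kappa_1|U|^2}|z_0|^2dy\ \longrightarrow\ 0\qquad(\kappa_1\to\infty)
\]
by dominated convergence. Fix $\kappa_1$ so that the right-hand side of Eq.~(\ref{noise}) is below $\eta/2$. Finally, approximate $\vartheta$ almost everywhere by smooth compactly supported functions. At fixed $\kappa_1$ the map $Q$ is bounded, so a sufficiently good approximation keeps that expression below $\eta$. $\square$

\medskip
Haine \cite{Haine} suggested that pre-twisting falls short because different parts of the pulse need different rotation angles. The function $\vartheta$, realized by sliding the lattice during the collision, provides this freedom. Unlike the parameters in Theorems 1 and 2, it must be adapted to the incident soliton.

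\section{Conclusion}

We have constructed a single-loop soliton interferometer whose nonlinear elements, for fast solitons, leave the idle pulses unchanged and amplify only the difference between the arms. Its advantage over the linear splitter is exponential in the strength of the lattice and holds over any prescribed interval of amplitudes. With a translated trap, the absolute sensitivity is unbounded as well. This replaces the value $370$ in a $3\%$ window \cite{SM} by an arbitrary value in an arbitrary window. A lattice in the first splitter brings the linearized quantum noise below the shot-noise limit by any prescribed factor.

The price is a more elaborate, switched splitter and a high collision velocity. The theorems are asymptotic. Their constants have not been optimized, and a higher gain requires a shorter splitter and faster solitons. They concern the linear response in the lossless one-dimensional model, and do not address the slow collisions simulated in Ref.~\cite{SM}. It remains to determine how much gain and noise reduction survive at experimental velocities and atom numbers, with transverse excitations and Feshbach-induced losses included.

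\end{document}
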